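\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ds}{/\!\!/}
\newcommand{\MB}{\mathcal{M}_B(\mathbf{P},\bar{\mathcal{C}},\boldsymbol\beta)}

\title[Irreducibility of tame character varieties]{An algebraic proof of the irreducibility of tame character varieties}
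\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shu has proved that every nonempty moduli space of semi-stable filtered local systems on a punctured Riemann surface, with graded monodromies in closures of arbitrary conjugacy classes, is irreducible and normal. We give a short algebraic proof that needs no nonabelian Hodge theory, point-counting or reflection functors. We compactify the stable locus by cellular sheaves on the surface and apply Mukai's Chern class argument. An induction on the dimension vector then treats the semi-stable locus. Normality comes, as in Shu's proof, from a theorem of Kaplan and Schedler.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A tame character variety parametrises local systems on a punctured Riemann surface with prescribed behaviour at the punctures. Its equations are explicit, but they do not reveal the number of its components. For generic eigenvalues, connectedness was obtained by arithmetic methods: by Hausel, Letellier and Rodriguez-Villegas \cite{HLRV1,HLRV2} for semi-simple conjugacy classes, and by Letellier \cite{Let} for closures of arbitrary ones. Some nongeneric cases are due to Li \cite{Li} and Inaba \cite{Ina}.

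The general case was settled recently by Shu \cite{Shu26}. He uses reflection isomorphisms and a classification of Schedler and Tirelli \cite{ST} to reduce to three types of dimension vectors. Two of these are treated by the results and methods of \cite{Shu25}. For the third, he passes twice through the nonabelian Hodge correspondence and then computes the leading term of a point count, using \cite{HLRV1,HLRV2} and Scognamiglio's formula \cite{Sco}. In this article we replace all of these steps by one Chern class computation and one dimension estimate.

\subsection{The main result}

Fix $g\ge0$ and $k,n\ge1$. (A closed surface is the case of one puncture with trivial monodromy.) For each $1\le j\le k$, fix the following data:
\begin{itemize}
\item a flag $\C^n=F_{j,0}\supsetneq\cdots\supsetneq F_{j,\mu_j+1}=0$, whose stabiliser $P_j\subset\GL_n$ has unipotent radical $U_j$;
\item a conjugacy class $C_j=\prod_sC_{j,s}$ in $P_j/U_j=\prod_s\GL(F_{j,s}/F_{j,s+1})$;
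\item real weights $\beta_{j,0}<\cdots<\beta_{j,\mu_j}$.
\end{itemize}
All varieties are complex and reduced. Put $\mathbf F(\bar C_j)=\{(X,hP_j)\in\GL_n\times\GL_n/P_j\mid h^{-1}Xh\in\bar C_jU_j\}$ and
$$
\Rep_B=\Big\{\big((A_l,B_l)_l,(X_j,h_jP_j)_j\big)\in\GL_n^{2g}\times\prod_j\mathbf F(\bar C_j)\ \Big|\ \prod_{l=1}^g[A_l,B_l]\prod_{j=1}^kX_j=1\Big\}.
$$
Given a point of $\Rep_B$, the degree of a subspace $W\subset\C^n$ invariant under all $A_l,B_l,X_j$ is
$$
\deg_{\boldsymbol\beta}W=\sum_{j,s}\beta_{j,s}\big(\dim(W\cap h_jF_{j,s})-\dim(W\cap h_jF_{j,s+1})\big).
$$
We assume that $\deg_{\boldsymbol\beta}\C^n=0$. The point is semi-stable if $\deg_{\boldsymbol\beta}W\le0$ for all such $W$. The moduli space $\MB$ is the good quotient of the semi-stable locus by $\GL_n$. Only the signs of finitely many integral linear forms in the weights matter, so we may take the weights to be rational.

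\begin{ThmA}[Shu \cite{Shu26}]\label{Thm-main}
Every nonempty $\MB$ is irreducible and normal.
\end{ThmA}

\subsection{The method of proof}

In Section \ref{sec-quiver} we identify $\MB$ with an open subset of a multiplicative quiver variety. It is therefore normal by Kaplan and Schedler \cite{KS}, and the problem is to show that it is connected. The proof of connectedness does not use \cite{KS}. Apart from textbook material, it uses only King's construction of quiver moduli \cite{King} and two basic formulae of Crawley-Boevey and Shaw \cite{CBS}, recalled in Theorem \ref{Thm-quoted}.

Section \ref{sec-stable} treats the stable locus, whose dimension we denote by $2p$. A local system on a cell complex is a collection of vector spaces and isomorphisms. By letting the isomorphisms degenerate, we find a projective $2p$-dimensional family of cellular sheaves in the closure of any given component. A stable local system $L$ defines a complex of vector bundles on this family, namely the cellular cochain complex of $\mathcal Hom(L,-)$. Its $K$-theory class does not depend on $L$. If $L$ lies outside the component, this is the class of a bundle of rank $2p-2$, so $c_{2p}=0$. For a suitable $L$ in the component, a blow-up shows that $c_{2p}\ne0$. Hence there is only one component.

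Section \ref{sec-main} treats the semi-stable locus. By induction, objects in different connected components have no stable factor in common. A dimension estimate and the Hodge index inequality then leave very few possibilities for the stable factors. Each of them contradicts Section \ref{sec-stable} after a small change of the stability condition.

\subsection{Relation to other work}

The Chern class argument is due to Mukai \cite{Muk} for two-dimensional moduli spaces of sheaves on K3 surfaces. It was extended to all dimensions by Kaledin, Lehn and Sorger \cite[\S4]{KLS}; see also Markman's formula for the diagonal \cite{Mar}. These arguments need a compact moduli space. The idea of compactifying a quiver variety by representations of an acyclic quiver, and extending the $\Ext$ complex over the boundary, is due to McGerty and Nevins \cite{MN18,MN21}. Their paper \cite{MN21} on multiplicative quiver varieties is the closest predecessor of Section \ref{sec-stable}. Its main theorem concerns generators of the pure cohomology and takes connectedness as a hypothesis. Our cellular compactification is a variant of theirs, in which the duality needed at the boundary can be checked in a few lines.

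The identification in Section \ref{sec-quiver} is proved in \cite{Shu26}, extending \cite{CB04,Yam,ST}. We give a shorter proof by the method of Kraft and Procesi \cite{KP}. Lemma \ref{Lem-dim} is a weak form of an estimate of Crawley-Boevey \cite[\S6]{CB03} (see also \cite{CBS,ST}), and our proof is a shortened version of his. Lemma \ref{Lem-num} is modelled on Saint-Donat's analysis of nef divisors on K3 surfaces \cite{SD}.

\subsection*{AI disclosure}
This article was written by Claude, an AI model.

\section{Character varieties and multiplicative quiver varieties}\label{sec-quiver}

In this section we introduce an abelian category of modules and show that $\MB$ is a moduli space of its semi-stable objects.

\subsection{Modules}\label{subsec-modules}

Let $Q$ be a comet-shaped quiver. It has a central vertex $\star$ carrying $g$ loops, and $k$ legs $\star=[j,0]\leftarrow[j,1]\leftarrow\cdots\leftarrow[j,\nu_j]$. Fix $\xi_{j,i}\in\C^*$ for $0\le i\le\nu_j$. We drop the index $j$ when we work on a single leg.

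A \emph{module} $E$ consists of finite-dimensional spaces $E_v$ at the vertices and elements $A_l,B_l\in\GL(E_\star)$ for $1\le l\le g$, together with maps $\phi_i:E_i\to E_{i-1}$, $\psi_i:E_{i-1}\to E_i$ and $X_i:E_i\to E_i$ on each leg. With the convention $E_{\nu+1}=0$, we require
\begin{gather}
\phi_i\psi_i=X_{i-1}-\xi_{i-1},\qquad\psi_i\phi_i=X_i-\xi_{i-1}\qquad(1\le i\le\nu+1),\label{eq-leg}\\
\textstyle\prod_l[A_l,B_l]\prod_jX_{j,0}=1.\label{eq-centre}
\end{gather}
By \eqref{eq-leg}, the maps $\phi$ and $\psi$ intertwine the $X_i$, and
\begin{equation}\label{eq-path}
\phi_{i+1}\cdots\phi_{i'}\,\psi_{i'}\cdots\psi_{i+1}=\textstyle\prod_{i\le l<i'}(X_i-\xi_l)\qquad(i<i').
\end{equation}
Taking $i'=\nu+1$ shows that each $X_i$ is invertible.

A representation of the multiplicative preprojective algebra $\Lambda^\zeta$ of \cite{CBS} is a representation of the double of $Q$ in which all $1+aa^*$ are invertible and $\prod_a(1+aa^*)(1+a^*a)^{-1}=\zeta$. Take $\zeta_\star=\prod_j\xi_{j,0}^{-1}$ and $\zeta_{j,i}=\xi_{j,i-1}/\xi_{j,i}$. Put $(a,a^*)=(\phi_i,\xi_{i-1}^{-1}\psi_i)$ on the legs and $(a,a^*)=(B_l^{-1},B_l(A_l-1))$ on the loops. This identifies modules with the representations of $\Lambda^\zeta$ in which the loops of $Q$ act invertibly. These are closed under subobjects, quotients and extensions.

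Let $\Rep(\bd)$ be the variety of modules of dimension vector $\bd$, with its action of $G_\bd=\prod_v\GL_{d_v}$. We work with the \emph{negative} of the symmetrised Euler form of $Q$, which is the even form
\begin{equation}\label{eq-form}
\bc\cdot\bd=(2g-2+k)\,c_\star d_\star-\sum_{j=1}^k\sum_{i=0}^{\nu_j}(c_{j,i}-c_{j,i+1})(d_{j,i}-d_{j,i+1}).
\end{equation}
It is negative definite on the hyperplane $d_\star=0$. We write $\bd^2=\bd\cdot\bd$ and $p(\bd)=1+\frac12\bd^2$.

Let $\theta(\bd)=\sum_v\theta_vd_v$ be a rational linear form, and write $\theta(E)=\theta(\dim E)$. A module $E$ with $\theta(E)=0$ is \emph{semi-stable} if $\theta(W)\le0$ for all submodules $W$. It is \emph{stable} if moreover $E\ne0$ and equality holds only for $W=0$ and $W=E$. The semi-stable modules form an abelian category closed under extensions, whose simple objects are the stable modules. We call the composition factors in this category \emph{stable factors}, and we always count them with multiplicity. Put $\mathcal M(\bd,\theta)=\Rep(\bd)^{\theta\text{-}ss}\ds G_\bd$.

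\begin{Thm}\label{Thm-quoted}
Let $E,E'$ be modules and let $\bd\ne0$.
\begin{enumerate}
\item[(a)] {\upshape\cite[Theorem 1.6]{CBS}} We have
$$\dim\Ext^1(E,E')=\dim\Hom(E,E')+\dim\Hom(E',E)+(\dim E)\cdot(\dim E').$$
\item[(b)] {\upshape\cite[Theorem 1.10]{CBS}} Every irreducible component of $\Rep(\bd)$ has dimension at least $\dim G_\bd-1+2p(\bd)$. The open set where $\End E=\C$ is empty or of exactly this dimension.
\item[(c)] {\upshape\cite[Theorem 5.4 and Corollary 5.5]{KS}} The variety $\mathcal M(\bd,\theta)$ is normal.
\end{enumerate}
\end{Thm}

The references state these results for all representations of $\Lambda^\zeta$. We have restricted them to the open set where the invariant function $\prod_{\text{loops}}\det a$ is nonzero.

Write $\Phi_i=\phi_1\cdots\phi_i:E_i\to E_\star$. If $W\subset E_\star$ is invariant under all $A_l,B_l,X_{j,0}$, then $\widetilde W=(\Phi_{j,i}^{-1}W)$ is the largest submodule with central component $W$. Suppose that $\theta(E)=0$ and that $\theta_v\ge0$ for $v\ne\star$. Then
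\begin{equation}\label{eq-test}
E\text{ is semi-stable}\iff\theta(\widetilde W)\le0\text{ for all invariant }W\subset E_\star.
\end{equation}
For $W=0$, the inequality says that $\Phi_{j,i}$ is injective whenever $\theta_{j,i}>0$.

\subsection{Filtered local systems as modules}

We now attach $Q$, $\xi$, $\bd$ and $\theta$ to the data of Theorem \ref{Thm-main}. Fix a puncture. For each $s$, list the roots of the minimal polynomial of $C_s$ with multiplicity, keeping equal roots together. Concatenate these lists to get $\xi_0,\dots,\xi_\nu$, the $s$-th list occupying the positions $i_s\le i<i_{s+1}$. For $X\in CU$ put
$$
V_i(X)=F_{s+1}+\textstyle\prod_{i_s\le l<i}(X-\xi_l)\,F_s\qquad(i_s\le i\le i_{s+1}).
$$
The number $d_i=\dim V_i(X)$ does not depend on $X$. Put $\theta_\star=\sum_j\beta_{j,0}$ and $\theta_{j,i_s}=\beta_{j,s}-\beta_{j,s-1}>0$ for $1\le s\le\mu_j$, and put $\theta_v=0$ at the other vertices.

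\begin{Prop}\label{Prop-ident}
With these choices, $\MB\cong\mathcal M(\bd,\theta)$.
\end{Prop}

\begin{proof}
Consider one leg. Let $Y$ be the variety of solutions of \eqref{eq-leg} in which all $\Phi_{i_s}$ are injective. We claim that $(X_0,(\Ima\Phi_{i_s})_s)$ defines a good quotient $Y\to\mathbf F(\bar C)$ by $\prod_{i>0}\GL_{d_i}$.

Both varieties are homogeneous bundles over $\GL_n/P$, so we may fix the flag to be $F_\bullet$. Dividing by the freely acting groups $\GL(E_{i_s})$, $s>0$, leaves the affine variety $Y'$ of solutions in which $E_{i_s}=F_s$ and $\Phi_{i_s}$ is the inclusion. Let $H$ be the product of the remaining groups $\GL(E_i)$. We must show that $X_0$ identifies $Y'\ds H$ with $\bar CU$.

By the first fundamental theorem of invariant theory, $\C[Y']^H$ is generated by the traces of closed paths and the matrix entries of paths between vertices of the form $i_s$. By \eqref{eq-leg}, every path is a monotone path composed with a polynomial in some $X_i$. Since $\phi_i\psi_i$ and $\psi_i\phi_i$ have the same nonzero eigenvalues, descending induction shows that the characteristic polynomial of each $X_i$ is constant on $Y'$. So the traces are constant. By \eqref{eq-path}, each path $F_s\to F_{s'}$ is the restriction of a fixed polynomial in $X_0$. Hence $X_0:Y'\ds H\to\mathfrak{gl}_n$ is a closed embedding.

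Its image contains every $X\in CU$: take $E_i=V_i(X)$, let $\phi_i$ be the inclusion, and let $\psi_i=X-\xi_{i-1}$. So the image contains $\bar CU$. Conversely, take a point of $Y'$ and let $x$ be the endomorphism of $F_s/F_{s+1}$ induced by $X_0$. It has the characteristic polynomial of $C_s$. For $i_s\le i\le i_{s+1}$, the image of $E_i\to F_s$ contains $F_{s+1}$, so \eqref{eq-path} gives
$$
\rk\textstyle\prod_{i_s\le l<i}(x-\xi_l)\le d_i-d_{i_{s+1}}.
$$
Suppose that this product ends with the $e$-th occurrence of a root $\lambda$. Its rank is at least the rank of $(x-\lambda)^e$ on the generalised $\lambda$-eigenspace, plus the multiplicities of the eigenvalues listed after $\lambda$. Both bounds are equalities for elements of $C_s$. Thus every $\rk(x-\lambda)^e$ is at most its value on $C_s$, which is the usual criterion for $x\in\bar C_s$. This proves the claim.

Take the product over the legs, multiply by $\GL_n^{2g}$ and impose \eqref{eq-centre}. We find that $\Rep_B$ is the good quotient, by $\prod_{v\ne\star}\GL_{d_v}$, of the open subset of $\Rep(\bd)$ where all $\Phi_{j,i_s}$ are injective. On this subset $\theta(\widetilde W)=\deg_{\boldsymbol\beta}W$. By \eqref{eq-test}, the preimage of the semi-stable locus of $\Rep_B$ is exactly $\Rep(\bd)^{\theta\text{-}ss}$. It remains to divide by $\GL_n$.
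\end{proof}

\section{Irreducibility of the stable locus}\label{sec-stable}

In this section we assume that $\theta_v>0$ for all $v\ne\star$. By \eqref{eq-test}, all the maps $\phi_{j,i}$ in a stable module are then injective. So a stable module is described by a solution of \eqref{eq-centre} and flags $E_{j,\bullet}$ in $E_\star$ such that $(X_{j,0}-\xi_{j,i})E_{j,i}\subset E_{j,i+1}$. We fix the dimension vector $\bd$ of a stable module and assume that $\bd^2\ge0$. We write $n=d_\star>0$ and $p=p(\bd)\ge1$.

\subsection{Cellular sheaves}

Build the compact surface of genus $g$ with $k$ boundary circles from a polygon with boundary word $\prod_l[a_l,b_l]\prod_jy_jx_jy_j^{-1}$. The resulting cell complex has vertices $o,o_1,\dots,o_k$ and one face $f$. Its interior edges are the loops $a_l,b_l$ at $o$ and the edges $y_j$ from $o$ to $o_j$. Its boundary edges are the loops $x_j$ at $o_j$. An edge $e$ runs from $e^-$ to $e^+$. A side $s$ of the polygon covers an edge $e(s)$ with a sign $\epsilon(s)$.

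A \emph{sheaf} $S$ of type $\bd$ consists of the following data:
\begin{itemize}
\item an $n$-dimensional space $S_\sigma$ for each cell $\sigma$;
\item for $\sigma\in\{o_j,x_j\}$, a decreasing flag $(S_\sigma^i)_i$ in $S_\sigma$ with $\dim S_\sigma^i=d_{j,i}$;
\item maps $r_e^\pm:S_{e^\pm}\to S_e$ for each edge $e$, and $r_s:S_{e(s)}\to S_f$ for each side $s$.
\end{itemize}
We impose two conditions.
\begin{enumerate}
\item[(S1)] At each corner of the polygon, where a side $s$ is followed by $s'$, we have $r_sr_{e(s)}^{\epsilon(s)}=r_{s'}r_{e(s')}^{-\epsilon(s')}$.
\item[(S2)] The maps $r^\pm_{x_j}$ preserve the flags, and $(r_{x_j}^+-\xi_{j,i}r_{x_j}^-)S_{o_j}^i\subset S_{x_j}^{i+1}$.
\end{enumerate}
Morphisms are flag-preserving maps that commute with all $r$.

We call $S$ a \emph{local system} if all $r$ are invertible. In that case put $T_e=(r_e^-)^{-1}r_e^+$. The maps $A_l=T_{a_l}$, $B_l=T_{b_l}$, $X_{j,0}=T_{y_j}T_{x_j}T_{y_j}^{-1}$ and the flags $T_{y_j}S_{o_j}^\bullet$ define a module, the \emph{monodromy} of $S$. Conversely, a module $E$ with injective $\phi_{j,i}$ is the monodromy of the following local system $\hat E$. Its spaces are all equal to $E_\star$ and its flags are the $E_{j,\bullet}$. We take $r_e^-=1$, and $r_e^+=A_l,B_l,1,X_{j,0}$ for $e=a_l,b_l,y_j,x_j$. We take $r_s=1$ for the first side, and (S1) determines the other $r_s$, consistently by \eqref{eq-centre}.

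Sheaves are representations of an acyclic quiver $\Gamma$. Its vertices are the cells $\sigma=(\sigma,0)$ and the pairs $(\sigma,i)$ with $\sigma\in\{o_j,x_j\}$ and $1\le i\le\nu_j$. Its arrows are the maps $r$ and the inclusions $(\sigma,i)\to(\sigma,i-1)$. For a representation $W$ of $\Gamma$ with dimension vector $w$, put
$$
\Theta(W)=\theta_\star w_f+\frac12\sum_j\sum_{i\ge1}\theta_{j,i}(w_{o_j,i}+w_{x_j,i})-N\sum_{\text{cells }\sigma}(w_f-w_\sigma).
$$

\begin{Lem}\label{Lem-stable}
If $E$ is $\theta$-stable and $N$ is large in terms of $\theta$ and $\dim E$, then $\hat E$ is $\Theta$-stable.
\end{Lem}

\begin{proof}
We have $\Theta(\hat E)=\theta(E)=0$. A subrepresentation $W$ has $w_\sigma\le w_f$ for all cells $\sigma$. If one of these inequalities is strict, then $\Theta(W)<0$ for large $N$. Otherwise $W_o\subset E_\star$ is invariant, and $W_{o_j,i}$ and $W_{x_j,i}$ lie in $W_o\cap E_{j,i}$. Hence $\Theta(W)\le\theta(\widetilde{W_o})\le0$, and $\Theta(W)=0$ only if $W=0$ or $W=\hat E$.
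\end{proof}

\subsection{A projective family}

We use the following result of King \cite[Propositions 4.3 and 5.3]{King}. Given an acyclic quiver, an indivisible dimension vector and a stability condition for which all semi-stable representations are stable, the stable representations have a projective fine moduli space.

\begin{Lem}\label{Lem-family}
Let $R$ be an irreducible component of $\Rep(\bd)^{\theta\text{-}s}$, let $E\in R$, and let $N$ be large. There is a family $(S_t)_{t\in T}$ of $\Theta$-semi-stable sheaves of type $\bd$, over an irreducible projective variety $T$ of dimension $2p$, with the following properties:
\begin{enumerate}
\item[(i)] the set of $t$ with $S_t\cong\hat E$ is finite and nonempty;
\item[(ii)] if $S_t\cong\hat E'$ for some $E'\in\Rep(\bd)^{\theta\text{-}s}$, then $E'\in R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Add to $\Gamma$ a vertex $\infty$ of dimension one and an arrow $\infty\to o$. A representation is now a pair $(S,u)$ with $u\in S_o$, and the dimension vector is indivisible. Use the stability condition $N'\Theta(W)+|\hat E|\,w_\infty-|W|$, where $|\cdot|$ is the total dimension over $\Gamma$ and $N'\gg0$. It vanishes on no proper nonzero subrepresentation, so the stable pairs have a projective fine moduli space $\mathcal P$. If $(S,u)$ is stable, then $S$ is $\Theta$-semi-stable. If $S$ is $\Theta$-stable and $u\ne0$, then $(S,u)$ is stable.

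Let $Z\subset\mathcal P$ be the closure of the image of $R\times(\C^n\setminus0)$ under $(E',u)\mapsto(\hat E',u)$. The fibres of this map are $G_\bd$-orbits, so $\dim Z\ge2p+n-1$ by Theorem \ref{Thm-quoted}(b).

In a $\Theta$-semi-stable representation the arrows $(\sigma,i)\to(\sigma,i-1)$ are injective, because a nonzero kernel would be a subrepresentation with $\Theta>0$. So the universal family carries flags of subbundles. The conditions (S1) and (S2) are closed, and thus $Z$ carries a family of sheaves. On the open subset of local systems, the monodromy is locally a morphism to $\Rep(\bd)$. It sends a dense subset into $R$, so it takes values in the closure of $R$. Hence (ii) holds on all of $Z$.

The locus $\Delta\subset Z$ where $S\cong\hat E$ is an image of $\mathbb P^{n-1}$. Cut $Z$ by $\dim Z-2p\ge n-1$ general hypersurfaces through a point of $\Delta$, and let $T$ be an irreducible component through this point. Then $\dim T=2p$ and $T\cap\Delta$ is finite.
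\end{proof}

\subsection{The cochain complex}

Let $L$ be a local system of type $\bc$ and $S$ a sheaf of type $\bd$. For spaces with flags, let $\Hom^m$ denote the maps that send the $i$-th step into the $(i+m)$-th step for all $i$. Put
\begin{align*}
K^0&=\Hom(L_o,S_o)\oplus\textstyle\bigoplus_j\Hom^0(L_{o_j},S_{o_j}),\\
K^1&=\textstyle\bigoplus_{e\text{ interior}}\Hom(L_e,S_e)\oplus\bigoplus_j\Hom^1(L_{x_j},S_{x_j}),\\
K^2&=\Hom(L_f,S_f).
\end{align*}
Along an arrow $r:\sigma\to\sigma'$ we can push $h:L_\sigma\to S_\sigma$ forward to $r_*h=rhr^{-1}$. We can also pull $\chi:S_{\sigma'}\to L_{\sigma'}$ back to $r^*\chi=r^{-1}\chi r$. In both cases only the map of $L$ is inverted. Define
$$
(\partial^0h)_e=(r_e^+)_*h_{e^+}-(r_e^-)_*h_{e^-},\qquad\partial^1h=\sum_s\epsilon(s)\,(r_s)_*h_{e(s)}.
$$
By (S2), the two terms of $(\partial^0h)_{x_j}$ agree on the graded pieces of the flags, so $\partial^0$ takes values in $K^1$. By (S1), $\partial^1\partial^0=0$.

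\begin{Lem}\label{Lem-duality}
We have $\ker\partial^0=\Hom(L,S)$ and $\ker(\partial^1)^\vee=\Hom(S,L)$. The same holds for a family of sheaves over a local $\C$-algebra.
\end{Lem}

\begin{proof}
If $\partial^0h=0$, define $h_e=(r_e^\pm)_*h_{e^\pm}$, which preserves the flags when $e=x_j$. By (S1), the map $h_f=(r_s)_*h_{e(s)}$ is the same for consecutive sides, and hence for all sides. So $h$ extends uniquely to a morphism. The converse is clear.

Identify $(K^2)^\vee$ with $\Hom(S_f,L_f)$ by the trace. Each interior edge is covered by two sides of opposite signs, and the annihilator of $\Hom^1$ is $\Hom^0$. Thus $\chi$ kills the image of $\partial^1$ if and only if $\chi_e=r_s^*\chi$ depends only on $e=e(s)$ and each $\chi_{x_j}$ preserves the flags. Given such a $\chi$ and a vertex $v$, pull $\chi_e$ back to $v$ along each end of an edge at $v$. By (S1), two ends joined by a corner give the same map. The link of $v$ is connected, so all ends give the same map $\chi_v$, and it preserves the flags when $v=o_j$. So $\chi$ extends uniquely to a morphism, and again the converse is clear.

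Neither argument uses that the base ring is a field.
\end{proof}

\subsection{Irreducibility via Chern classes}

Take a family as in Lemma \ref{Lem-family}. Each local system $L$ gives a complex $K^\bullet$ of vector bundles on $T$. Put
$$
\kappa(L)=[K^1]-[K^0]-[K^2]
$$
in the Grothendieck group of $T$. Passing to the graded pieces of the flags shows that $\kappa(L)$ depends only on the type $\bc$ of $L$, and that it is additive in $\bc$. There are $2g+k$ interior edges, so its rank is $\bc\cdot\bd$ by \eqref{eq-form}.

\begin{Lem}\label{Lem-chern}
We have $\int_Tc_{2p}(\kappa(\hat E))>0$.
\end{Lem}

\begin{proof}
A nonzero morphism between $\hat E$ and $S_t$, in either direction, is an isomorphism, because $\hat E$ is stable and $S_t$ is semi-stable of the same dimension. By Lemma \ref{Lem-duality}, $\partial^0$ is injective and $\partial^1$ is surjective on the fibre at $t$, except at the finitely many $t$ with $S_t\cong\hat E$. At such a point the cohomology of the fibre has dimensions $1,2p,1$. So, over $\cO=\cO_{T,t}$, the complex is the sum of a split exact complex and a complex
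$$
\cO\xrightarrow{\ a\ }\cO^{2p}\xrightarrow{\ b\ }\cO
$$
whose differentials vanish at $t$.

The entries of $a$ and the entries of $b$ generate the same ideal. Indeed, modulo the entries of $a$, Lemma \ref{Lem-duality} gives a morphism $\hat E\to S$ that is nonzero at $t$, and hence is an isomorphism. Its inverse is an element of $\ker(\partial^1)^\vee$ that is nonzero at $t$. So $b$ vanishes modulo the entries of $a$. The other inclusion is symmetric.

These ideals define a nonempty finite subscheme of $T$. Let $\tilde T$ be its blow-up and $D$ the exceptional Cartier divisor. Near $D$, the map $a$ extends to a subbundle inclusion $\cO(D)\to\cO^{2p}$, and $b$ is a surjection onto $\cO(-D)$. Thus, on $\tilde T$, the saturation $K'$ of $\Ima\partial^0$ is a subbundle of the bundle $\ker\partial^1$, and
$$
K'/K^0\cong\cO_D(D),\qquad K^2/\Ima\partial^1\cong\cO_D.
$$
Write $\kappa$ for the pullback of $\kappa(\hat E)$. The bundle $V=\ker\partial^1/K'$ has rank $2p-2$ and class
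$$
[V]=\kappa+[\cO_D]-[\cO_D(D)]=\kappa+2[\cO]-[\cO(-D)]-[\cO(D)].
$$
Hence $c(V)=c(\kappa)(1-D^2)^{-1}$. The bundles $K^i$ are trivial near $D$, so $c_i(\kappa)D=0$ for $i>0$. Since $c_{2p}(V)=0$, we obtain
$$
\int_Tc_{2p}(\kappa(\hat E))=-\int_{\tilde T}D^{2p}=\int_D(-D)^{2p-1}.
$$
This is positive because $\cO(-D)$ is ample on $D$.
\end{proof}

\begin{Thm}\label{Thm-stable}
Suppose that $\theta_v>0$ for all $v\ne\star$. Let $\bd$ be the dimension vector of a $\theta$-stable module, with $\bd^2\ge0$.
\begin{enumerate}
\item[(i)] The variety $\Rep(\bd)^{\theta\text{-}s}$ is irreducible.
\item[(ii)] If $\bd^2=0$, then no $\theta$-stable module has dimension vector $\lambda\bd$ with $\lambda\in\Q$, $\lambda>1$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $R$ be an irreducible component of $\Rep(\bd)^{\theta\text{-}s}$ and let $E\in R$. If the theorem fails, there is a stable module $E'$ of dimension vector $\lambda\bd$, where either $\lambda=1$ and $E'\notin R$, or $\lambda>1$ and $\bd^2=0$. Choose $N$ large enough for both $\bd$ and $\lambda\bd$, and take the family of Lemma \ref{Lem-family}.

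By stability, a nonzero morphism $\hat E'\to S_t$ is injective and a nonzero morphism $S_t\to\hat E'$ is surjective. Both are impossible: for dimension reasons if $\lambda>1$, and by Lemma \ref{Lem-family}(ii) if $\lambda=1$. By Lemma \ref{Lem-duality}, $\kappa(\hat E')$ is therefore the class of a vector bundle of rank $\lambda\bd^2$. If $\lambda=1$, this rank is $2p-2$ and $\kappa(\hat E)=\kappa(\hat E')$. If $\bd^2=0$, the bundle is zero, so $\kappa(\hat E)$ is torsion by additivity. In both cases $\int_Tc_{2p}(\kappa(\hat E))=0$, which contradicts Lemma \ref{Lem-chern}.
\end{proof}

\section{The proof of the main theorem}\label{sec-main}

We now assume only that $\theta_v\ge0$ for $v\ne\star$. Theorem \ref{Thm-quoted}(a) has two consequences that we use throughout. First, a stable module $M$ has $\dim\Ext^1(M,M)=2p(\dim M)$, so $p(\dim M)\ge0$. Second, nonisomorphic stable modules $M,M'$ have $(\dim M)\cdot(\dim M')=\dim\Ext^1(M,M')\ge0$.

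\subsection{A dimension estimate}

\begin{Lem}\label{Lem-dim}
Let $\bd\ne0$. Every irreducible component of $\Rep(\bd)^{\theta\text{-}ss}$ contains a module whose stable factors have dimension vectors $\bd_i$ satisfying
\begin{equation}\label{eq-p}
\textstyle\sum_ip(\bd_i)\ge p(\bd).
\end{equation}
\end{Lem}

\begin{proof}
We measure constructible sets of modules by their dimension in the stack $[\Rep(\bd)/G_\bd]$. By Theorem \ref{Thm-quoted}(b), every component has dimension at least $2p(\bd)-1=\frac12\bd^2+p(\bd)$. So it suffices to show that the modules with a given list $(\bd_i)$ form a set of dimension at most $\frac12\bd^2+\sum_ip(\bd_i)$. We use induction, starting from the empty list.

Given such a module $E$, choose a stable submodule $M$. Write $\bc=\dim M$ and $q=p(\bc)$. Put $E^{(0)}=E$, and define
$$
h_l=\dim\Hom(M,E^{(l-1)}),\qquad E^{(l)}=E^{(l-1)}/M^{\oplus h_l}
$$
until $h_{m+1}=0$. There are finitely many choices for $\bc,h_1,\dots,h_m$, and we fix them. The module $M$ depends on $2q$ parameters by Theorem \ref{Thm-quoted}(b). So the tuples $(M^{\oplus h_1},\dots,M^{\oplus h_m})$ form a stack of dimension $2q-\sum_lh_l^2$. Let $\bb_l=\dim E^{(l)}$. By Theorem \ref{Thm-quoted}(a), the stack of extensions of $E^{(l)}$ by $M^{\oplus h_l}$ has dimension
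$$
\dim\Ext^1(E^{(l)},M^{\oplus h_l})-\dim\Hom(E^{(l)},M^{\oplus h_l})=h_l(\bc\cdot\bb_l+h_{l+1}),
$$
and $h_l\,\bc\cdot\bb_l=\frac12\bb_{l-1}^2-\frac12\bb_l^2-(q-1)h_l^2$. Forgetting the filtration of $E$ does not increase the dimension. Adding the inductive bound for $E^{(m)}$, we get the upper bound
$$
\tfrac12\bd^2+{\sum}'p(\bd_i)+\Big(2q-q\sum_lh_l^2+\sum_lh_lh_{l+1}\Big),
$$
where $\sum'$ runs over the stable factors of $E^{(m)}$.

It remains to see that the bracket is at most $q$. If $q=0$, then $\Ext^1(M,M)=0$, so $m=1$ and the bracket is zero. If $q\ge1$, use $\sum h_lh_{l+1}\le\sum h_l^2-1$. The bracket is then at most $q-(q-1)(\sum h_l^2-1)\le q$.
\end{proof}

\subsection{The Hodge index inequality}

Every plane meets the hyperplane $d_\star=0$ nontrivially, and so contains a vector of negative square. Hence
\begin{equation}\label{eq-Hodge}
(\bb\cdot\bc)^2>\bb^2\bc^2\quad\text{if $\bb,\bc$ are linearly independent and $\bb^2,\bc^2\ge0$.}
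\end{equation}
In particular, orthogonal vectors of nonnegative square are linearly dependent. If one of them has positive square, the other is zero.

\begin{Lem}\label{Lem-num}
Let $E$ be a semi-stable module that is not stable, and let $\bd=\dim E$ satisfy $\bd^2>0$. Suppose that the dimension vectors $\bd_i$ of its stable factors satisfy \eqref{eq-p}, and that $\bd\cdot\bd_i\ge0$ for all $i$. Then the list $(\bd_i)$ has the form $(\bb,\delta,\dots,\delta)$, with $\delta^2=0$ and $\bb\cdot\delta=1$.
\end{Lem}

\begin{proof}
Let $\bd_1,\dots,\bd_r$ be the terms of nonnegative square, and let $\rho$ be the sum of the others, which have $p=0$. By \eqref{eq-p}, $r\ge1$. For $i\le r$ we have $\bd_i\cdot\bd_l\ge0$ for all $l$, so $e_i=\bd_i\cdot(\bd-\bd_i)$ is a sum of nonnegative terms. The inequality \eqref{eq-p} reads
$$
e_1+\dots+e_r+\bd\cdot\rho\le2r-2.
$$
If $r=1$, then $\bd_1\cdot\rho=\bd\cdot\rho=0$. Thus $\rho^2=0$, so $\rho=0$ by \eqref{eq-Hodge} and $E$ is stable. Hence $r\ge2$.

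If $e_i=0$, then $\bd_i$ is orthogonal to another term of nonnegative square, so $\bd_i^2=0$ by \eqref{eq-Hodge}. Then $\bd\cdot\bd_i=0$, which contradicts \eqref{eq-Hodge}. So all $e_i\ge1$, and at least two of them equal $1$, say $e_1$ and $e_2$. Now $\bd_1^2\bd_2^2\le(\bd_1\cdot\bd_2)^2\le1$ and the form is even. So one of $\bd_1,\bd_2$, which we call $\delta$, satisfies $\delta^2=0$ and $\bd\cdot\delta=1$.

It follows that exactly one term $\bb$ has $\bb\cdot\delta=1$, and that the other terms are orthogonal to $\delta$. Among these other terms, those of nonnegative square are multiples of $\delta$ by \eqref{eq-Hodge}. They are integer multiples because $\bd\cdot\delta=1$. Let $m\delta$ be their sum and $m'\le m$ their number. Let $\sigma=\bd-\bb-m\delta$ be the sum of the remaining terms. Then $\bd\cdot\sigma\ge0$, and $\sigma^2\le0$ by \eqref{eq-Hodge}, since $\sigma\cdot\delta=0$. Now \eqref{eq-p} gives
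$$
\bd^2\le\bb^2+2m'\le\bb^2+2m=(\bd-\sigma)^2=\bd^2-2\,\bd\cdot\sigma+\sigma^2\le\bd^2.
$$
So $m'=m$ and $\bd\cdot\sigma=\sigma^2=0$. By \eqref{eq-Hodge}, $\sigma=0$.
\end{proof}

\subsection{Connectedness}

\begin{Thm}\label{Thm-conn}
Suppose that $\theta_v\ge0$ for all $v\ne\star$. Then every nonempty $\Rep(\bd)^{\theta\text{-}ss}$ is connected.
\end{Thm}

\begin{proof}
We use induction on $\sum_vd_v$. The closure of the orbit of a semi-stable module contains the direct sum of its stable factors. For $0\ne\bc\ne\bd$, the product $\Rep(\bc)^{\theta\text{-}ss}\times\Rep(\bd-\bc)^{\theta\text{-}ss}$ is connected or empty by induction. Its image under the direct sum map therefore shows the following.
\begin{enumerate}
\item[$(*)$] If two modules in $\Rep(\bd)^{\theta\text{-}ss}$ have stable factors of the same dimension vector $\bc\ne\bd$, then they lie in the same connected component.
\end{enumerate}

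Suppose that $Y$ and $Y'$ are distinct connected components. Choose $E\in Y$ and $E'\in Y'$ satisfying \eqref{eq-p}. They are not isomorphic, so by $(*)$ they have no stable factor in common. Hence $\bd\cdot\bc\ge0$ for the dimension vector $\bc$ of any stable factor of $E$ or $E'$. In particular $\bd^2\ge0$, and so $d_\star>0$.

The numbers $\theta'_v$, $v\ne\star$, are thus coordinates on the space of forms $\theta'$ with $\theta'(\bd)=0$. Choose a general rational such $\theta'$ close to $\theta$, with all these coordinates positive. Then, for integer vectors $0\le\bc\le\bd$:
\begin{itemize}
\item if $\theta(\bc)\ne0$, then $\theta'(\bc)$ has the same sign as $\theta(\bc)$;
\item $\theta'(\bc)=0$ if and only if $\bc\in\Q\bd$.
\end{itemize}
So $\Rep(\bd)^{\theta'\text{-}s}\subset\Rep(\bd)^{\theta\text{-}ss}$, and a $\theta$-stable module of dimension vector $\bc\le\bd$ with $\bc\in\Q\bd$ is $\theta'$-stable. By Theorem \ref{Thm-stable}(i), we may assume that \emph{$Y$ contains no $\theta'$-stable module}. In particular $E$ is not $\theta$-stable.

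\emph{The case $\bd^2=0$.} Here $\bd$ is orthogonal to the dimension vectors of all stable factors of $E$ and $E'$. By \eqref{eq-p}, $E$ and $E'$ have stable factors whose dimension vectors $\bc$ and $\bc'$ have nonnegative square. By \eqref{eq-Hodge}, both vectors lie in $\Q\bd$, so both factors are $\theta'$-stable. Theorem \ref{Thm-stable}(ii) gives $\bc=\bc'$. Since $\bc\ne\bd$, this contradicts $(*)$.

\emph{The case $\bd^2>0$.} By Lemma \ref{Lem-num}, $\bd=\bb+m\delta$ with $m\ge1$, and $E$ has a stable factor $M_0$ of dimension vector $\bb$. By Theorem \ref{Thm-quoted}(b), there are pairwise nonisomorphic $\theta$-stable modules $M_1,\dots,M_m$ of dimension vector $\delta$. Since $\bb\cdot\delta=1$, the spaces $\Ext^1(M_i,M_0)$ and $\Ext^1(M_0,M_i)$ are nonzero. Since $\delta\notin\Q\bd$, we have $\theta'(\delta)\ne0$.

If $\theta'(\delta)>0$, take an extension
$$
0\to M_0\to M\to M_1\oplus\dots\oplus M_m\to0
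$$
whose $m$ components are all nonzero. Let $W\subset M$ be a proper nonzero submodule. If $\theta(W)<0$, then $\theta'(W)<0$. If $\theta(W)=0$, then $W$ is $\theta$-semi-stable, so $W\cap M_0$ is $0$ or $M_0$. In the first case $W$ would split one of the $m$ components. So $W\supset M_0$, the vector $\dim(M/W)$ is a positive multiple of $\delta$, and again $\theta'(W)<0$.

If $\theta'(\delta)<0$, take instead an extension $0\to M_1\oplus\dots\oplus M_m\to M\to M_0\to0$ with all components nonzero. By the dual argument, a proper nonzero submodule $W$ with $\theta(W)=0$ lies in $M_1\oplus\dots\oplus M_m$, and so $\theta'(W)<0$.

In both cases $M$ is $\theta'$-stable. It shares the stable factor $M_0$ with $E$, so it lies in $Y$ by $(*)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
By Proposition \ref{Prop-ident}, $\MB\cong\mathcal M(\bd,\theta)$ with $\theta_v\ge0$ for $v\ne\star$. This variety is connected by Theorem \ref{Thm-conn} and normal by Theorem \ref{Thm-quoted}(c). Hence it is irreducible.
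\end{proof}

\end{document}
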